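# Taking Turns to make the Restricted Chase Terminate without Fairness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what fairness contributes to termination of the restricted chase. For single-head existential rules, we prove that termination on all databases is Π⁰₂-complete, which answers a question of Carral, Gerlach, Larroque and Thomazo. The same construction shows that single-head rules terminating under every schedule express all decidable homomorphism-closed queries. The known proof of such a result needs both multi-atom heads and fairness. In our method, a fairness assumption is replaced by an explicit history whose members must all get a turn. It also shows that, for multi-head sticky rules, termination on a given database is Π¹₁-complete.

## I. Introduction

The restricted chase repairs a database by applying existential rules whose conclusions are not yet satisfied. Whether it stops depends on the order of the repairs, and hence on which orders are deemed fair.

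Picture a clerk who copies names from a finite address book onto a guest list, and an inspector who stops the clerk on finding a name twice. If the inspector is guaranteed a turn, the list stays finite. Otherwise the clerk may write forever. This is, in essence, the *emergency brake* of Krötzsch, Marx and Rudolph [6]. Two central results rest on it: terminating rule sets express all decidable homomorphism-closed queries [7], and termination is Π¹₁-complete [3].

For rules with a single head atom, fairness has no influence on termination [4], so the brake is unavailable. Termination on all databases is undecidable for such rules [5], but its degree was left open by Carral et al. [3, Section 7]:

> How hard is it to decide that a set of single-head rules terminates?

There is another way to stop the clerk: a name may be added only after it has been read out to everybody already on the list. A similar idea appears in the work of van Glabbeek, Höfner and Horne [1]. To synthesise a session type for a lock-free network, their algorithm records a history. A location is eligible only if it has not had a turn in the relevant part of that history, and a loop is closed only after all ready locations have had one. Ties are resolved by age. Fairness thereby becomes a property of the constructed object, and the construction ends because eligible locations run out. We use the oldest-ready scheduler of [1] in Section V. We obtain the following.

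1. We implement histories, eligibility and complete rounds by single-head rules, in a way that no schedule and no initial database can defeat.
2. We prove that termination of single-head rules on all databases is Π⁰₂-complete.
3. We prove that single-head rule sets without infinite derivations express exactly the decidable homomorphism-closed queries. So the expressive power found in [7] needs neither fairness nor multi-atom heads.
4. We prove that termination on a given database is Π¹₁-complete for multi-head rules without joins, and hence for sticky rules.

The last result does not settle termination of multi-head sticky rules on *all* databases, a problem posed in [4].

*Structure of the paper.* Section II fixes the notions of termination. Section III presents the construction, and Section IV derives the results on single-head rules. Section V turns to rules without joins. Section VI discusses related work. The longer proofs are in the appendices.

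## II. The scope: the restricted chase, its fairness notions and termination properties

### A. Rules and derivations

An *instance* is a set of atoms, and a *database* is a finite non-empty instance. A *rule* β → ∃z̄ η has a body β and a head η, both finite non-empty sets of constant-free atoms. Its *frontier* consists of the variables that they share. It is *single-head* if η is one atom, and *join-free* if no variable occurs twice in β. Every set of join-free rules is sticky, since stickiness only restricts repeated body variables [12].

A *trigger* in an instance I is a rule together with a homomorphism from its body to I. It is *active* if the values of the frontier do not extend to a homomorphism from the head to I. Applying it adds the head, with fresh terms, called *nulls*, for z̄.

A *derivation* from a database D is a sequence of applications of active triggers. A *path* is a maximal derivation, and its *result* is the union of its instances. A rule is applied at most once for each value of its frontier. As every step adds an atom, a derivation with finitely many nulls is finite.

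### B. Fairness notions and termination

Under *progress* (P), all paths are allowed. *Justness* (J) requires that an enabled transition is eventually taken or interfered with [2]. Accordingly, we call a path *just* if each trigger that is active at some stage is inactive at a later one. This is the usual fairness condition of the chase. Every finite path is just, and just paths always exist. The result of a just path is a universal model of the rules and the database [10].

**Definition 1.** A finite rule set satisfies

- 𝒯(P,D) if all paths from D are finite,
- 𝒯(J,D) if all just paths from D are finite,
- 𝒯(∃,D) if some path from D is finite.

We omit D when the property holds for all databases, including those that use auxiliary predicates.

Each of these properties implies the next.

**Example 1** ([8]). Take the database D = {R(a,b,b)} and the rules

R(x,u,u) → ∃y R(x,y,u), R(y,u,u)  and  R(y,u,u) → R(u,u,u).

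The first rule can be applied forever, but one application of the second stops it. So 𝒯(J,D) holds and 𝒯(P,D) fails.

**Fact 1** (Fairness Theorem [4]). For single-head rule sets, 𝒯(J,D) and 𝒯(P,D) coincide.

## III. Histories and termination

### A. Gates

**Example 2.** Consider A(x,y) → B(x,y,x,y) and B(x,y,x,y) → ∃v B(x,y,v,v). Under any schedule, the second rule is applied only when x ≠ y. If x = y, the atom that enables it also satisfies it.

A gate performs such a comparison with every member of a history.

**Definition 2.** A *gate* N has distinct argument variables ȳ = (h,c,x̄), a *default* o among them, and a set of *tests*, which are pairs of argument variables. A *claiming* gate consists of these rules.

```
(G1) Req_N(ȳ) → N*(ȳ,o,u,u')            for each test (u,u')
(G2) Req_N(ȳ), all heads of (G1) → V_N(ȳ,h)
(G3) V_N(ȳ,p), Par(p,p',c') → N*(ȳ,o,c,c')
(G4) V_N(ȳ,p), Par(p,p',c'), N*(ȳ,o,c,c') → V_N(ȳ,p')
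(G5) V_N(ȳ,p), Root(p) → ∃z,v N*(ȳ,z,v,v)
(G6) N*(ȳ,z,v,v) → N(ȳ,z)
(G7) N(ȳ,z) → Par(z,h,c)
```

A *non-claiming* gate lacks (G3), (G4) and the atom Root(p) in (G5).

A null z created by (G5) is a *node*, with *parent* h and *label* c. The *history* of a term h is the sequence h, parent(h), parent(parent(h)), …, continued for as long as its members are nodes. We write [h] for the set of labels in this history. Atoms produced by (G1) or (G3) are *comparisons*. A comparison is *diagonal* if its last two terms are equal.

Our rule sets will obey three conventions.

- The predicates V_N, N\*, N and Par occur in no other rule heads.
- Root is never derived for a node.
- Each default is either h or an argument that never holds a node.

Consequently, a node p is the first argument only of the Par-atom naming its parent and label, and possibly of loops Par(p,p,c).

**Lemma 1.** Consider any derivation from any database. Suppose that (G5) is applied to a tuple ȳ = (h,c,x̄) containing a null. Then Req_N(ȳ) has been derived by a rule, and each test compares distinct terms. If N is claiming, then c ∉ [h].

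*Proof.* No atom containing ȳ belongs to the database. Hence the V_N-atom used by (G5) stems from an application of (G2), followed by applications of (G4). The former needs Req_N(ȳ) and the comparisons for all tests.

If N is claiming, the applications of (G4) walk along Par-atoms from h to a root. No node is a root, so this walk leaves each node in the history of h through the atom naming its parent and label. Thus N\*(ȳ,o,c,c′) is present for every c′ ∈ [h].

If any of these comparisons were diagonal, (G5) would not be active. ∎

### B. Plans and counter machines

Fix a finite input signature σ of maximal arity a ≥ 1. The *actions* are `pick`, `apart`, `list`, `accept`, `reset`ⱼ and `back`ⱼ for 1 ≤ j ≤ a, and `fact`_R for R ∈ σ.

A *plan* L is a non-empty, decidable, prefix-closed set of words of actions. An infinite word *follows* L if all its finite prefixes are in L. The plan is *consuming* if every such word contains `list` infinitely often.

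A *counter machine* is a finite graph with an initial state. Each edge carries an action, `skip`, or one of `inc`ᵢ, `dec`ᵢ and `zero`ᵢ, for 1 ≤ i ≤ m. A decrement needs a positive counter, and a zero test needs an empty one. Initially all counters are zero.

A database may describe a machine in an unreachable configuration. We therefore need the following variant of a classical normal form [13].

**Lemma 2.** From a decision procedure for a plan L one can compute a counter machine M such that:

1. the action words of the finite runs from the initial configuration are exactly the words of L;
2. every infinite run, from any configuration, performs infinitely many actions, and its action word shares a suffix with an infinite word that follows L.

[See Appendix A for the proof.]

### C. The rule set of a plan

We define a single-head rule set Σ_L in three parts.

*Sets.* The first part builds sets of statements about pairs of database terms. Let Add be a claiming gate with arguments (h,c), default h and no tests. Write E₁, E₂, E₃ for Eq, Ne, Next, and c̄ for (c₁,c₂,c₃). Below, R ∈ σ, 1 ≤ j ≤ r and 1 ≤ i ≤ 3.

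```
R(x₁,…,x_r) → Dom(x_j)
Dom(x) → ∃b,ζ,ε Init(b,ζ,ε)
Init(b,ζ,ε) → Zero(ζ)
Init(b,ζ,ε) → Root(ε)
Init(b,ζ,ε) → Set(ε)
Dom(x), Dom(y) → ∃c̄ Code(x,y,c̄)
Set(h), Code(x,y,c̄) → Req_Add(h,c_i)
Add(h,c,z) → Set(z)
Add(h,c_i,z), Code(x,y,c̄) → E_i(z,x,y)
Add(h,c,z), E_i(h,x,y) → E_i(z,x,y)
Set(h), Dom(x) → Eq(h,x,x)
```

We call c₁, c₂ and c₃ the Eq-, Ne- and Next-*codes* of (x,y). Nodes created by Add are *set nodes*.

*The machine.* Let M be the machine of Lemma 2, with initial state q₀. Its configurations are atoms Conf_q(h,x̄), with registers

x̄ = (b, w, l, n, x₁,…,x_a, s₁,…,s_m).

Here b is a sink and w is a set. The registers l, n and xⱼ hold database terms. Counter i is a stack with top sᵢ and bottom ζ.

```
Init(b,ζ,ε), Set(w), Dom(l) → ∃h Start(b,ζ,w,l,h)
Start(b,ζ,w,l,h) → Root(h)
Start(b,ζ,w,l,h) → Conf_q₀(h, b,w,l,l, l,…,l, ζ,…,ζ)
```

Each edge e from q to q′ has its own gate N_e. The gate has arguments (h,c,x̄), default b and the test (h,b). It comes with the rules

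```
Conf_q(h,x̄), γ → Req_Ne(h,c,x̄')        (a request for the gate N_e)
N_e(h,c,x̄,z) → Conf_q'(z,x̄)
```

where the condition γ, the updated registers x̄′ and the label c are as follows.

| Edge | Condition γ | Update | Label c |
|---|---|---|---|
| `skip`, `accept` | none | none | b |
| `inc`ᵢ | none | sᵢ := h | b |
| `zero`ᵢ | Zero(sᵢ) | none | b |
| `dec`ᵢ | Conf_q″(sᵢ,x̄″) | sᵢ := sᵢ″ | the old sᵢ |
| `pick` | Dom(y) | n := y | b |
| `apart` | Ne(w,n,x₁) | none | b |
| `list` | Code(n,l,c̄), Add(w,c₃,w′) | w := w′, l := n | n |
| `reset`ⱼ | none | xⱼ := l | b |
| `back`ⱼ | Next(w,xⱼ,y) | xⱼ := y | b |
| `fact`_R | R(y₁,…,y_r), and Eq(w,yⱼ,xⱼ) for j ≤ r | none | b |

For `dec`ᵢ there is one request rule for each state q″. In it, x̄″ shares b with x̄ and is otherwise fresh. The gate of a decrement has the additional test (c,b).

The gates for `dec`ᵢ and `list` are claiming, and the others are not. Nodes created by the gates N_e are *machine nodes*.

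*Acceptance.*

```
(A1) N_e(ȳ,z) → Acc(z)                  if e carries accept
(A2) Par(z,h,c), Acc(z) → Acc(h)
(A3) Start(b,ζ,w,l,h), Acc(h) → Win(w)
(A4) Code(x,y,c̄), Add(w,c₁,w₁), Add(w,c₂,w₂), Win(w₁), Win(w₂) → Win(w)
(A5) Init(b,ζ,ε), Win(ε) → Goal(ε)
```

The register b only ever holds a database term or a null of an Init-atom. Roots are database terms, or nulls created for Init- or Start-atoms. So the conventions of Section III-A are met.

**Theorem 1.** If L is consuming, then Σ_L satisfies 𝒯(P).

The proof is in Appendix B. The intuition is that a corrupt database can mislead the machine only when a database term is popped from a stack. That term thereby takes its turn and is never eligible again. So an infinite branch is eventually a faithful run of M. Such a run keeps listing terms, of which only finitely many are eligible.

## IV. Fidelity and completeness

### A. Behaviour on input databases

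A *σ-database* uses only predicates from σ. On these databases the schedule has no influence on which nodes are created.

An *execution* from (w,l) is a finite run of M from its initial configuration, together with values of the registers w, l, n, x₁,…,x_a. The values start as in the rule for Conf_q₀ and obey the table at each action. Moreover, no term may be the label of two `list` steps.

**Lemma 3.** In the result of any just path of Σ_L from a σ-database D, the following hold.

1. There is one Init-atom, and there is one Code-atom for each pair of terms of D.
2. For each w with Set(w) and each code c, there is exactly one w′ with Add(w,c,w′), and [w′] = [w] ∪ {c}. Moreover, Eᵢ(w,x,y) holds iff the corresponding code is in [w], or i = 1 and x = y.
3. For each such w and each term l of D there is one start null. The chains of nodes below it correspond exactly to the executions from (w,l).
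4. Let h be a start null or a machine node, and let Par(z,h,c) hold. Then z is a node with parent h, unless the run at h can continue with a `list` edge that repeats a label.

[See Appendix C for the proof.]

### B. The degree of termination

**Theorem 2.** For single-head rule sets, each of 𝒯(P), 𝒯(J) and 𝒯(∃) is Π⁰₂-complete. With the database as part of the input, each is Σ⁰₁-complete.

*Proof.* Up to the names of nulls, the derivations from D form a computable, finitely branching tree. By König's lemma, 𝒯(P,D) holds iff, for some k, no derivation has length k. So 𝒯(P,D) is in Σ⁰₁, and by Fact 1 so is 𝒯(J,D). A finite path witnesses 𝒯(∃,D). Quantifying over D gives the Π⁰₂ upper bounds.

For hardness, recall that it is Π⁰₂-complete whether the e-th recursively enumerable set W_e is infinite. Let σ consist of one unary predicate. Let L consist of the prefixes of u₁u₂…, where u_t is `pick list` if a new element enters W_e at step t, and `pick` otherwise.

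If W_e is infinite, then L is consuming. By Theorem 1, Σ_L has all three properties.

If W_e has k elements, take a σ-database with k+1 terms. Every word of L has an execution, obtained by picking a new term before each `list`. By Lemma 3, every just path creates infinitely many nodes. Finite paths are just, so all three properties fail.

For a given database, fix any σ-database. Let L contain the empty word and each word `pick`ᵗ such that program e has not halted within t steps. If e halts, L is finite and hence consuming. Otherwise every just path is infinite, as before. ∎

### C. Completeness for decidable queries

A *query* Q is a class of σ-databases. It is *homomorphism-closed* if A ∈ Q and A → D imply D ∈ Q, where homomorphisms may move all terms. A rule set *expresses* Q if a σ-database lies in Q exactly when, together with the rules, it entails ∃x Goal(x). Equivalently, the result of a just path contains a Goal-atom.

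**Theorem 3.** A query is decidable and homomorphism-closed iff it is expressed by a single-head rule set that satisfies 𝒯(P).

*Proof.* Entailment is preserved by homomorphisms, and a terminating chase decides it. This gives one direction. For the other, we adopt from [7] the idea of a case distinction on all equalities between database terms.

For i ≤ k, let goⱼ(i) be `reset`ⱼ followed by k−i copies of `back`ⱼ. Define the *extension block*

B_k = `pick` go₁(1) `apart` … go₁(k) `apart` `list`.

For A ∈ Q with terms among 1,…,k, define the *verification block* F_{k,A}. It contains the word go₁(i₁) … go_r(i_r) `fact`_R for each atom R(i₁,…,i_r) of A, in a fixed order, and ends with `accept`.

Let L consist of the finite prefixes of B₁B₂… and of all words B₁…B_{k−1}F_{k,A}. There are finitely many A for each k. So L is decidable, and only B₁B₂… follows it. Thus L is consuming, and Σ_L satisfies 𝒯(P).

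Fix a σ-database D and a just path. A *world* is a set without Next-codes. It is *truthful* if its Eq-codes concern only equal terms and its Ne-codes only distinct terms. It is *total* if it contains at least one of these two codes for every pair.

Consider an execution of B₁…B_{k−1} from a world. Let e₁ be the initial value of l, and let e₂,…,e_k be the terms listed. The current set has exactly the Next-codes of the pairs (e_{i+1},e_i). So, if the e_i are distinct, goⱼ(i) loads e_i into xⱼ.

*Suppose D ∉ Q.* In an execution from a truthful world, the `apart` steps ensure, inductively, that the e_i are distinct before each `list` edge is reached. The exception in Lemma 3(4) therefore never arises. Hence Acc reaches the start null only if some execution ends in `accept`.

In such an execution the `fact` steps show that i ↦ e_i is a homomorphism from some A ∈ Q to D. This is impossible, so (A3) never derives Win for a truthful world.

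If (A4) derives Win for a truthful world, then one of w₁ and w₂ is a truthful world for which Win was derived earlier. So no truthful world wins. In particular ε does not, and Goal is not derived.

*Suppose D ∈ Q.* Let w be a total world. Choose a maximal sequence e₁,…,e_k of distinct terms with Ne(w,e_j,e_i) for all i < j. Every term d of D has an index π(d) with Eq(w,d,e_{π(d)}). For members of the sequence this holds by reflexivity, and for other terms by maximality and totality.

The homomorphic image A = π(D) belongs to Q. The word B₁…B_{k−1}F_{k,A} has an execution from (w,e₁), so Win(w) holds.

Induction on the number of undecided pairs, using (A4), now shows that every world wins. Hence Goal(ε) is derived. ∎

## V. Races and justness

With multi-atom heads, triggers can race: the winner creates a null and, in the same step, disables its competitors. Combined with complete rounds, this lets us dispense with joins.

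The pending triggers of such a construction can damage the simulation, so we need a way to serve them late. It is provided by the oldest-ready scheduler of [1].

**Definition 3.** Let an infinite derivation apply trigger t_k to instance I_k, for k ≥ 0. A *reservation* is a sequence of sets K_k of its terms such that t_k is active in I_k ∪ J whenever no atom of J contains a term of K_k. The derivation is *lock-free* if it has a reservation in which each term occurs only finitely often.

**Proposition 1.** If there is a lock-free derivation from D, then there is an infinite just path from D.

*Proof.* We insert additional steps into the derivation. Order triggers by the stage at which they appear, resolving the finitely many ties at each stage arbitrarily. Call a trigger *ready* at time k if the image of its body avoids K_j for all j ≥ k.

Just before t_k, apply the oldest trigger that is active and ready, if there is one. Use nulls foreign to the given derivation. The atoms inserted so far avoid K_k, so t_k is still active.

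Suppose a trigger stays active forever. From some time on it is always ready, and then each inserted step applies an older trigger. There are finitely many of those, and each is applied at most once. This is a contradiction. ∎

**Theorem 4.** Deciding 𝒯(J,D) for a given database and a given set of join-free rules is Π¹₁-complete. This holds even if all bodies are single atoms, except in one rule of the form A(x̄), B(ȳ) → C(x̄,ȳ).

The proof is in Appendix D. A thread maintains a chain of cells. Before a new cell is admitted, every cell still in use gets a turn, oldest first, and is marked as different from the newcomer. Among these cells, equality is then the *absence* of a mark, which the restricted chase can test without a join.

**Corollary 1.** For join-free rules, it is Π¹₁-complete whether 𝒯(J,D) holds for all databases over a given input signature.

*Proof.* Membership follows from Theorem 4. For hardness, let the signature consist of a new unary predicate S. Add a rule with body S(x) whose head is the database of Theorem 4, with all terms existentially quantified. This rule is applied first, and exactly once. ∎

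## VI. Related and future work on chase termination

*a) Degrees of undecidability.* Gogacz and Marcinkowski [5] proved termination on all databases undecidable. For unrestricted heads, 𝒯(∃) is Π⁰₂-complete [9] and 𝒯(J) is Π¹₁-complete [3]. That single-head rules make termination on a given database semi-decidable was noted in [17]. The contribution of Theorem 2 is the Π⁰₂ lower bound.

*b) Expressiveness.* The terminating Skolem chase has polynomial data complexity [11]. Krötzsch et al. [6] showed that the restricted chase goes far beyond this. Placeholder witnesses come from their work, as do sets that absorb repeated insertions through a loop. Theorem 3 strengthens the characterisation of Bourgaux et al. [7]. What is new is the compulsory round of Definition 2, which takes the place of the brake.

*c) Decidable classes.* Termination on all databases is decidable for single-head sticky rules [4] and for multi-head linear rules [8]. Larroque and Manière [16] construct a class with decidable query entailment and undecidable termination. Theorem 4 exhibits this gap within sticky rules, for a given database. Its use of expiring terms to force recurrence follows [3]. Postponing harmless triggers, as in Proposition 1, is also a theme of [4] and [8].

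*d) Sticky rules on all databases.* The proof of Theorem 4 relies on there being a single thread. An arbitrary database may contain several, whose cells are not marked as different from each other. We leave this case open.

## VII. Conclusion

Termination of single-head rules on all databases is Π⁰₂-complete, and the terminating single-head rule sets express all decidable homomorphism-closed queries. Both results come from making each member of a history take a turn before the computation may proceed. Fairness thus adds no Boolean queries to the terminating chase, although it lifts termination on a given database to Π¹₁ even in the absence of joins.

## References

[1] R. van Glabbeek, P. Höfner, R. Horne. Assuming just enough fairness to make session types complete for lock-freedom. LICS 2021.

[2] R. van Glabbeek, P. Höfner. Progress, justness, and fairness. ACM Computing Surveys, 2019.

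[3] D. Carral, L. Gerlach, L. Larroque, M. Thomazo. Restricted chase termination: you want more than fairness. PODS 2025. arXiv:2505.16551.

[4] T. Gogacz, J. Marcinkowski, A. Pieris. All-instances restricted chase termination. PODS 2020. arXiv:1901.03897.

[5] T. Gogacz, J. Marcinkowski. All-instances termination of chase is undecidable. ICALP 2014.

[6] M. Krötzsch, M. Marx, S. Rudolph. The power of the terminating chase. ICDT 2019.

[7] C. Bourgaux, D. Carral, M. Krötzsch, S. Rudolph, M. Thomazo. Capturing homomorphism-closed decidable queries with existential rules. KR 2021.

[8] L. Gerlach, L. Larroque, J. Marcinkowski, P. Ostropolski-Nalewaja. About the multi-head linear restricted chase termination. KR 2025.

[9] G. Grahne, A. Onet. Anatomy of the chase. Fundamenta Informaticae, 2018.

[10] A. Deutsch, A. Nash, J. Remmel. The chase revisited. PODS 2008.

[11] B. Marnette. Generalized schema-mappings: from termination to tractability. PODS 2009.

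[12] A. Calì, G. Gottlob, A. Pieris. Towards more expressive ontology languages: the query answering problem. Artificial Intelligence, 2012.

[13] M. Davis. The definition of universal Turing machine. Proceedings of the AMS, 1957.

[14] A. Meyer, D. Ritchie. The complexity of loop programs. ACM National Conference, 1967.

[15] R. Alur, T. Henzinger. A really temporal logic. Journal of the ACM, 1994.

[16] L. Larroque, Q. Manière. Will my favorite chases terminate if evaluating conjunctive queries does? One does not simply decide this. arXiv:2605.12349, 2026.

[17] D. Carral, L. Larroque, M.-L. Mugnier, M. Thomazo. Normalisations of existential rules: not so innocuous! KR 2022.

## Appendix A. Proof of Lemma 2

Number the action words bijectively, so that 0 is the empty word and appending a letter is primitive recursive. Let θ(x,t) ∈ {yes, no, ?} be the outcome of t steps of the decision procedure on the word x. This function is primitive recursive. The machine runs the following program, keeping α in its finite control.

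```
forever:
  choose an action α;  x := xα;  t := 0
  repeat t := t+1 until θ(x,t) ≠ ?
  if the outcome is no, block; otherwise perform α
```

Primitive recursive functions are computed by LOOP programs [14], built from clearing, incrementing, copying and bounded iteration. We use such programs for the assignments and for θ. Each first clears its work variables and changes no other variable except its target.

Compile them as follows.

- Clearing drains a counter.
- Copying clears the target and a scratch counter, drains the source into both, and drains the scratch counter back.
- Bounded iteration copies its bound to a private counter. This counter is decremented once per iteration and is not touched by the loop body.

By structural induction, the resulting code reaches its exit from every state and all counter values. When entered at its beginning, it has the intended effect. This gives (1).

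For (2), an infinite run from any configuration reaches the beginning of the main loop or of the repeat loop. In the latter case x stays fixed while t grows. The decision procedure is total, so that loop is left.

Hence the run eventually executes the main loop faithfully, starting with some word x. If it then performs α₁, α₂, …, each word xα₁…α_k with k ≥ 1 lies in L. By prefix-closure, xα₁α₂… follows L. ∎

## Appendix B. Proof of Theorem 1

Fix an arbitrary database D and a derivation from it. The nulls v of (G5) are never copied to another atom. Let F be the set of all terms other than these nulls and the machine nodes.

*Claim 1.* F is finite. Atoms over σ, Dom, Zero, Code, Add, Eq, Ne and Next contain only terms of F.

*Proof.* No predicate of σ occurs in a head. So there are finitely many atoms over Dom, Init, Zero and Code.

By induction along the derivation, a term occurring in a Set-atom, or as first or last argument of an Add-atom, is a term of D, a null of an Init-atom, or a set node. The same holds for the parents of set nodes. Their labels occur in D or in Code-atoms.

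A set node is determined by its parent and label. By Lemma 1, labels do not repeat in its history. Hence there are finitely many set nodes, and so finitely many start nulls. The second statement follows by inspecting the rules for sets. ∎

Call a Conf-atom *proper* if its first argument differs from its register b.

*Claim 2.* Each term is the parent of finitely many machine nodes.

*Proof.* A Conf-atom has all its terms in D, or stems from a Start-atom, from the creation of a machine node, or from a diagonal comparison. In the last case its first argument is b, so it is not proper. Thus a machine node is the first argument of at most one Conf-atom. Any other term is the first argument of finitely many proper ones.

Only finitely many applications of (G5) have all their arguments in D. For the others, Lemma 1 gives a request that passes its tests. This request uses a proper Conf-atom for the parent. Apart from that, it uses only atoms over F or, for `dec`ᵢ, a proper Conf-atom for sᵢ. For a given parent this leaves finitely many argument tuples, each yielding at most one node per gate. ∎

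*Claim 3.* There are finitely many machine nodes.

*Proof.* Suppose not. Parents that are not machine nodes lie in F. So Claim 2 and König's lemma give machine nodes z₁, z₂, …, each the parent of the next.

By Lemma 1, each claiming step on this branch has a label different from all earlier labels. Hence, from some z_k on, no claiming step has its label in F. The label of a `list` step occurs in a Code-atom and thus lies in F. So beyond z_k there are no `list` steps, and every `dec`ᵢ step finds a machine node in sᵢ.

Define valᵢ(s) = 0 if s is not a machine node. Otherwise let valᵢ(s) = 1 + valᵢ(s′), where s′ is the register sᵢ of s. This is well defined, as s′ is older than s. Associate with each z_j its state and the counter values valᵢ(sᵢ). Beyond z_k:

- an `inc`ᵢ step raises counter i by one;
- a `dec`ᵢ step reads the unique Conf-atom of a machine node, so it lowers a positive counter by one;
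- a `zero`ᵢ step has sᵢ ∈ F, so the counter is zero.

We thus obtain an infinite run of M without `list`. Since L is consuming, this contradicts Lemma 2(2). ∎

By Claims 1 and 3 there are finitely many nodes, and hence finitely many nulls altogether. So the derivation is finite. ∎

## Appendix C. Proof of Lemma 3

The result of the path is a model, D contains no auxiliary atoms, and each rule is applied at most once per frontier value. This gives (1), and the existence and uniqueness of the start nulls.

Call ε, the start nulls and the nodes *genuine*. The first argument of a request is genuine or b. By the test (h,b), the parent of every node is genuine. So each chain of parents ends in ε or a start null, both of which are roots.

*Claim.* Suppose Req_N(h,c,x̄) holds, h is genuine, and all tests compare distinct terms. If N is claiming and c ∈ [h], then N(h,c,x̄,z) holds only for the default z, and it does hold for it. Otherwise it holds for exactly one z, which is a node with parent h.

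*Proof.* A simultaneous induction along the path gives three facts about genuine h and p.

- V_N(h,c,x̄,p′) holds only if p′ is h or an ancestor of h.
- Each Par-atom with first argument p either names the parent and label of p, or is a loop whose label is in [p].
- (G3) compares c only with members of [h].

As the result is a model, the walk of a claiming gate reaches the root and produces all these comparisons.

If N is claiming and c ∈ [h], one comparison is diagonal. It yields the default, and by Lemma 1, (G5) is not applied. Otherwise no comparison is diagonal. Since (G5) is satisfied in the result, it has been applied, exactly once. ∎

Applied to Add, the claim gives (2).

For (3), proceed by induction along a chain of machine nodes. Each stack is a list of ancestors ending in ζ, and its length is the counter value. Only ζ satisfies Zero, and ζ is the first argument of no Conf-atom. So zero tests and decrements are requested exactly when M permits them.

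An ancestor is pushed at most once on the chain, namely by the edge leaving it, and so it is popped at most once. The labels of other steps are b or terms of D. Hence a decrement always has a new label, distinct from b.

By the claim, every request at a start null or machine node therefore creates a node, except for a `list` request that repeats a label. This proves (3) and (4). ∎

## Appendix D. Proof of Theorem 4

Membership in Π¹₁ holds for all rule sets [3]. For hardness, we use that it is Σ¹₁-hard whether a nondeterministic two-counter machine has a run visiting its initial state infinitely often [15].

Replace the counters by differences n₂−n₃ and n₄−n₅ of registers that are only incremented and compared. A decrement becomes a test for inequality followed by an increment of the subtrahend. At each visit to the initial state, increment n₂,…,n₅ and then a further register n₁. In the resulting machine n₁ is always the least register. The question is now whether some run makes n₁ unbounded.

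### The construction

A thread is an atom Thr(s,p₀,…,p₅,x,y), and a link is an atom Link(t,u,u′). We call s and t *tickets*. Each state q gives two *modes*, q and q̄.

There are *flags* ne, eq, dead, old, and not_μ for each mode μ. A binary flag f(u,v) abbreviates X(u,v,f), and a unary flag f(u) abbreviates X(u,u,f). For now, the flag names and a sink b are constants.

Let v̄ = (s,p₀,…,p₅,x,y,t,u,u′). An instruction from mode μ to mode μ′ is *blocked by* dead(r), not_μ(s) and old(p₁). Its *output* contains a thread with ticket z and updated registers, and the flags not_ν(z) for all modes ν ≠ μ′. The table lists the remaining parts, with outputs referring to the old registers. The last three rows are for edges from q to q′.

| Instruction | Modes | Also blocked by | Update | Further output |
|---|---|---|---|---|
| turn | q to q | dead(t), ne(x,u) | x := u′ | ne(x,y), ne(y,x) |
| close | q to q̄ | ne(x,p₀) | p₀ := y | ne(x,y), ne(y,x), eq(y,y), Link(z,p₀,y) |
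| increment nᵢ | q̄ to q′ | dead(t), ne(pᵢ,u) | pᵢ := u′ | dead(t), if i = 1 |
| test nᵢ = nⱼ | q̄ to q′ | ne(pᵢ,pⱼ) | none | none |
| test nᵢ ≠ nⱼ | q̄ to q′ | eq(pᵢ,pⱼ) | none | none |

The last three rows also set y to z, and x to the new p₁. There are copies of (R1)–(R5) for each instruction ι.

```
(R0) Thr(s,p₀,…,p₅,x,y), Link(t,u,u') → A(v̄)
(R1) A(v̄) → A_ι(v̄), B_ι(v̄,b)
(R2) A_ι(v̄) → ∃r B_ι(v̄,r), U(s)
(R3) B_ι(v̄,r) → C_ι(v̄,r), and G_ι(v̄,r,b,τ) for each X(τ) blocking ι
(R4) C_ι(v̄,r) → ∃z,w̄ G_ι(v̄,r,z,w̄), X(w̄)
(R5) G_ι(v̄,r,z,w̄) → the output of ι
(R6) Thr(s,p₀,…,p₅,x,y) → old(p₁)
```

The database D consists of Thr(s₀,c₀,…,c₀,c₁), the flags not_μ(s₀) for all modes other than the initial state, and the atoms eq(c₀,c₀), dead(b), U(b) and Link(b,b,b).

Constants occur in no body. To remove them, pass them as extra arguments of every predicate other than Link, U and X. Each body contains exactly one such predicate. So the rules remain join-free and of the stated shape, and the derivations are unchanged.

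Call an application of (R4) a *move*.

*Claim 1.* The moves of a derivation form a sequence. The first uses the thread in D, and each later one uses the thread output by its predecessor. No blocking flag of a move is present when it occurs.

*Proof.* The atom C_ι(v̄,r) appears together with the G_ι-atoms of (R3). A blocking flag would therefore satisfy the head of (R4). In particular r ≠ b, so r was created by (R2), for the same ι and v̄.

Likewise, A_ι(v̄) appears together with B_ι(v̄,b). So (R2) is applied only while U(s) is absent. Hence each ticket s is used by at most one move, and b by none.

Finally, a thread or link outside D whose ticket is not b belongs to the output of the move that created this ticket. That output appears all at once. ∎

*Claim 2.* The moves simulate a run of the machine.

*Proof.* We prove an invariant by induction on the moves. Let there have been j close moves, and let the run so far have reached register values n₁,…,n₅. Once the last output has appeared, there are distinct cells c₀,…,c_j such that:

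1. The links with tickets other than b are Link(tᵢ,cᵢ,c_{i+1}) for i < j, and dead(tᵢ) holds for i < n₁.
2. We have eq(cᵢ,cᵢ) for i ≤ j, and ne(cᵢ,c_k) for distinct i, k in [n₁,j].
3. We have p₀ = c_j and, for 1 ≤ i ≤ 5, pᵢ = c_{nᵢ} with nᵢ ≤ j.
4. In a mode q, the term y is not among the cells, and x = c_k for some k in [n₁,j]. Moreover, ne holds both ways between y and cᵢ for n₁ ≤ i < k.

The invariant holds in D. The flags not_μ ensure that each move belongs to the current mode.

If a move is blocked by dead(t), then (1) shows that it uses a link with index in [n₁,j). By (2), the absence of ne(x,u), or of ne(pᵢ,u), means that this link starts at the pointer being advanced. In the same way, a close move has x = c_j, and the two tests succeed only if their comparisons are true.

The outputs restore the invariant, with y becoming c_{j+1} at a close move. ∎

*Claim 3.* An infinite just path yields a run in which n₁ is unbounded.

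*Proof.* Threads and links contain only terms of D and nulls z of moves. With finitely many moves there would be finitely many tuples v̄, and so finitely many nulls. Hence there are infinitely many moves.

Each sequence of consecutive turns is finite, by (4), so the simulated run is infinite. If n₁ were bounded, p₁ would eventually be a fixed cell c. By justness, (R6) would produce old(c), and no further move could occur. ∎

*Claim 4.* A run in which n₁ is unbounded yields an infinite just path.

*Proof.* For each step of the run, perform turns until x = p₀, then a close, and then the instruction for that step. Carry out each instruction by one application of each of (R0)–(R5), using the new nulls r and z. Take the link that starts at the pointer being advanced, or Link(b,b,b) if none is needed. The required link exists, since every step of the run is preceded by a close.

In this derivation, ne relates only distinct cells and eq only equal ones. The flag old is never set, and dead holds only for b and the tickets of links passed by p₁. The flags not_μ agree with the modes. So no blocking flag is present.

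For each of the six applications, reserve r, z and the terms of v̄ other than b. The heads of (R0), (R1), (R2), (R3) and (R5) each need an absent atom that contains a reserved term. These atoms are A(v̄), A_ι(v̄), U(s), C_ι(v̄,r) and the new thread, respectively.

A match for the head of (R4) needs a G_ι-atom containing s. This must be one of the atoms made by (R3), so the match also needs a blocking flag. Each such flag is absent and contains a reserved term. Hence we have a reservation.

A term is reserved for at most two moves in its role as r or as the ticket of a thread. As the cell cᵢ or the link ticket tᵢ, it is reserved only while n₁ ≤ i. So the derivation is lock-free, and Proposition 1 applies. ∎

By Claims 3 and 4, 𝒯(J,D) fails exactly when some run makes n₁ unbounded. ∎
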